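\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\CD{{\mathcal D}}
\def\CE{{\mathcal E}}
\def\CF{{\mathcal F}}
\def\CM{{\mathcal M}}
\def\CN{{\mathcal N}}
\def\CO{{\mathcal O}}
\def\CR{{\mathcal R}}
\def\CU{{\mathcal U}}
\def\CV{{\mathcal V}}
\def\CW{{\mathcal W}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\BI{{\rm I}}
\def\BK{{\rm K}}
\def\one{{\mathbf 1}}
\def\im{\mathop{\rm Im}\nolimits}
\def\re{\mathop{\rm Re}\nolimits}
\def\rank{\mathop{\rm rank}\nolimits}
\def\dive{\mathop{\rm div}\nolimits}
\def\<{\langle}
\def\>{\rangle}

\title[Modular spectrum of a bounded region]{The vacuum modular spectrum of the free scalar field in a bounded region}
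\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B \subset \R^{d}$ be a bounded open set with $C^{1,\alpha}$ boundary. We prove that the one-particle vacuum modular Hamiltonian of the free scalar field in $B$ has purely absolutely continuous spectrum, which covers $\R$ with constant multiplicity $\dim L^{2} (\partial B)$. The shape of $B$ is arbitrary, and the mass may vanish if $d \geq 2$. It follows that the modular flow is mixing and that the vacuum has trivial centralizer. For $d \geq 2$, the local algebra with its vacuum vector is unitarily equivalent to that of the Rindler wedge.
\end{abstract}

\maketitle

\section{Introduction}

We determine the spectral type of the modular operator which the vacuum of the free scalar field assigns to a bounded region of space. We show that it is always the one found in the Unruh effect: at the one-particle level there are no eigenvalues and no singular continuous spectrum, and the multiplicity is constant. The region needs no symmetry, and it need not be convex or connected.

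When the modular flow is geometric, its spectrum can be read off from a group representation. Bisognano and Wichmann \cite{BiWi75} identified the flow of a wedge with the Lorentz boosts. Hislop and Longo \cite{HiLo82} identified that of a ball, for the massless field, with a group of conformal maps. Some non geometric flows in one space dimension have also been diagonalized. Casini and Huerta \cite{CaHu09} treated the massless fermion on several intervals, and Arias, Casini, Huerta and Pontello \cite{ACHP18} the chiral current on two intervals. Very recently, Arias and Fondevila \cite{ArFo26} solved the case of the massive scalar field on one interval.

Outside the solvable cases, the information is much coarser. Araki \cite{Ar64} proved that the local algebras of the free field are factors, which means that $1$ is not an eigenvalue of the one-particle modular operator. Scaling arguments, such as that of Fredenhagen \cite{Fr85}, give the modular spectrum as a set but not its nature. Figliolini and Guido \cite{FiGu89} expressed the modular operator through truncated powers of the one-particle energy, and Bostelmann, Cadamuro and Minz \cite{BoCaMi23} evaluated a formula of this kind numerically. A recent account of the theory is \cite{CoLeLo26}.

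The work closest to ours is that of Arias, Casini, Huerta and Pontello \cite{ACHP17}. For a general region, they relate the generalized eigenfunctions to the solutions of the Euclidean Klein--Gordon equation which are multiplied by a constant across the region, and they argue that such a solution is determined by its behavior at the boundary. Their formulas for the modular Hamiltonian presuppose that the spectrum is continuous and that these solutions form a basis, with a degeneracy labeled by the boundary. To our knowledge this has not been proved, and even the absence of eigenvalues was open for a general region.

This last question decides whether the modular flow is ergodic, that is, whether the vacuum has trivial centralizer. Ergodicity is classical for wedges (see the discussion of Clifton \cite{Cl00}). Marrakchi and Vaes \cite{MaVa24} showed that it holds for generic states on a type ${\rm III}_{1}$ factor with separable predual, but this says nothing about a given state.

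We work with the one-particle space $L^{2} (\R^{d})$ and the energy $\omega = (m^{2} - \nabla_{x}^{2})^{1/2}$, where
\begin{equation} \tag{H1} \label{h1}
m > 0 \text{ and } d \geq 1 , \qquad \text{or} \qquad m = 0 \text{ and } d \geq 2 .
\end{equation}
On the region we only impose some regularity:
\begin{equation} \tag{H2} \label{h2}
B \subset \R^{d} \text{ is a nonempty bounded open set of class } C^{1 , \alpha} \text{ for some } 0 < \alpha \leq 1 .
\end{equation}
Let $H(B)$ be the closure of the real subspace
\begin{equation*}
\big\{ \omega^{-1/2} g + i \omega^{1/2} f ; \ f , g \in C_{0}^{\infty} (B ; \R) \big\} .
\end{equation*}
By the Reeh--Schlieder property, $H(B) \cap i H(B) = \{ 0 \}$ and $H(B) + i H(B)$ is dense. The Tomita operator $S (h + i h') = h - i h'$, $h , h' \in H(B)$, is therefore closed and densely defined. We write its polar decomposition as
\begin{equation*}
S = J \Delta^{1/2} , \qquad \Delta = e^{- 2 \pi K} ,
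\end{equation*}
and call $K$ the modular Hamiltonian. The antiunitary involution $J$ satisfies $J K J = - K$.

The Weyl operators of the elements of $H(B)$ generate a von Neumann algebra $\CM (B)$ on the symmetric Fock space. The vacuum $\Omega$ is cyclic and separating for $\CM (B)$, and the corresponding modular operator is the second quantization $\Gamma (\Delta)$ (see \cite{EcOs73,FiGu89}). The modular flow is $\sigma_{\lambda} (O) = \Gamma (\Delta^{i \lambda}) O \Gamma (\Delta^{- i \lambda})$, $\lambda \in \R$. We begin with the results on the algebras.

\begin{theorem}\sl \label{th1}
Assume \eqref{h1}--\eqref{h2}.

$i)$ The modular flow is mixing: for all $O \in \CM (B)$, we have $\sigma_{\lambda} (O) \to \< \Omega , O \Omega \> \one$ weakly as $\vert \lambda \vert \to \infty$. In particular, the centralizer of the vacuum in $\CM (B)$ is $\C \one$.

$ii)$ If $O \in \CM (B)$ and $O' \in \CM (B)'$ are self-adjoint and $O \Omega = O' \Omega$, then $O$ and $O'$ are scalar.

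$iii)$ If $d \geq 2$, there is a unitary operator $W$ on $L^{2} (\R^{d})$ such that
\begin{equation*}
\Gamma (W) \CM (B) \Gamma (W)^{*} = \CM ( \{ x_{1} > 0 \} ) , \qquad \Gamma (W) \Omega = \Omega .
\end{equation*}
If $d = 1$, the pair $( \CM (B) , \Omega )$ depends up to unitary equivalence only on the number of components of $B$.
\end{theorem}

These statements are consequences of a complete description of $K$ up to unitary equivalence.

\begin{theorem}\sl \label{th2}
Assume \eqref{h1}--\eqref{h2}. Then $K$ is unitarily equivalent to the multiplication by $s$ on $L^{2} ( \R_{s} ; L^{2} (\partial B) )$. Thus its spectrum is purely absolutely continuous. The multiplicity is infinite if $d \geq 2$, and is the number of points of $\partial B$ if $d = 1$.
\end{theorem}

The spectral densities are in fact analytic for a dense set of vectors. Let $\R^{1+d}_{\pm} = \{ (t,x) ; \ \pm t > 0 \}$. To $F \in C_{0}^{\infty} (\R^{1+d}_{+})$ we associate
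\begin{equation} \label{phi}
\phi_{F} = \omega^{-1/2} \int_{0}^{\infty} e^{- t \omega} F (t , \cdot ) \, d t \in L^{2} (\R^{d}) .
\end{equation}

\begin{theorem}\sl \label{th3}
Assume \eqref{h1}--\eqref{h2} and let $F , F' \in C_{0}^{\infty} (\R^{1+d}_{+})$.

$i)$ The function $z \mapsto \< \phi_{F'} , ( e^{2 \pi K} - z )^{-1} \phi_{F} \>$ extends holomorphically from $\im z > 0$ to a neighborhood of $] 0 , + \infty [$.

$ii)$ The measure $\< \phi_{F'} , \one_{d s} (K) \phi_{F} \>$ has a real analytic density on $\R$. Hence, for all $\chi \in C_{0}^{\infty} (\R)$ and $N > 0$,
\begin{equation*}
\big\vert \big\< \phi_{F'} , \Delta^{i \lambda} \chi (K) \phi_{F} \big\> \big\vert \lesssim \< \lambda \>^{- N} .
\end{equation*}
\end{theorem}

\begin{remark}\rm
$i)$ Theorem \ref{th1} $ii)$ says that no nontrivial observable of $B$ is perfectly correlated, in the vacuum, with an observable of the exterior.

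$ii)$ Formula \eqref{dens} below expresses the spectral density through solutions of the homogeneous Euclidean problem of \cite{ACHP17}. In this sense these solutions are complete.

$iii)$ The equivalence in Theorem \ref{th2} is not explicit, so we obtain no formula for $K$. Regions with corners are not covered.
\end{remark}

The proofs start from a weak form of the Euclidean problem of \cite{ACHP17}. Near $\partial B$, this problem is a short range perturbation of a model with separated variables. The model is of the type studied by Mazzeo and Melrose \cite{MaMe87} and Mazzeo \cite{Ma91}, whose strategy of inverting the model first we follow, although we only need quadratic forms. In Section \ref{s2} we show that an eigenfunction has extra decay at $\partial B$, and then that it vanishes by an identity of Rellich type \cite{Re40}. This two step scheme is familiar for Schr\"odinger operators, see Froese and Herbst \cite{FrHe82}. Here the multiplier is the derivative in Euclidean time, which is why the shape of $B$ plays no role. Section \ref{s3} contains the continuation of the resolvent and the computation of the multiplicity. The estimates for the model are proved in Section \ref{s4}.

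\section{The point spectrum} \label{s2}

\subsection{Abstract setting}

Let $\fa$ and $\fb$ be the closures in $L^{2} (\R^{d})$ of the complex spaces $\omega^{-1/2} C_{0}^{\infty} (B)$ and $\omega^{1/2} C_{0}^{\infty} (B)$. Let $T$ be the linear operator with domain $\fa + \fb$ which equals $1$ on $\fa$ and $-1$ on $\fb$. Then $S \psi = \overline{T \psi}$, so $T$ is closed and $\Delta = T^{*} T$. Since $T = T^{-1}$, we get $T T^{*} = e^{2 \pi K}$. By the definition of $T$,
\begin{equation} \label{graph}
\begin{aligned}
T \psi = \chi \quad &\Longleftrightarrow \quad \chi + \psi \in \fa \ \text{ and } \ \chi - \psi \in \fb , \\
T^{*} \chi = \psi \quad &\Longleftrightarrow \quad \chi - \psi \in \fa^{\perp} \ \text{ and } \ \chi + \psi \in \fb^{\perp} .
\end{aligned}
\end{equation}
The space $\omega^{-1/2} L^{2}$ is $H^{1/2} (\R^{d})$ if $m > 0$ and $\dot{H}^{1/2} (\R^{d}) \subset L^{2 d / (d-1)}$ if $m = 0$. For $f$ in this space,
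\begin{equation} \label{supp}
\omega^{1/2} f \in \fa^{\perp} \ \Longleftrightarrow \ f = 0 \text{ a.e. in } B , \qquad \omega^{1/2} f \in \fb \ \Longleftrightarrow \ f = 0 \text{ a.e. outside } B .
\end{equation}
The first equivalence is immediate. The second is the density of $C_{0}^{\infty} (B)$ among the $H^{1/2}$ functions supported in $\overline{B}$ (see \cite[Theorem 3.29]{Mc00}).

We write $X = (t,x) \in \R^{1+d}$ and $\nabla = \nabla_{X}$, and we use the \emph{bilinear} forms
\begin{equation*}
q_{\pm} (U , W) = \int_{\R^{1+d}_{\pm}} \nabla U \cdot \nabla W + m^{2} U W , \qquad q = q_{+} + q_{-} .
\end{equation*}
Let $\CE_{\pm}$ be the space of functions $U$ on $\R^{1+d}_{\pm}$ such that $\nabla U$, $m U$ and $\< X \>^{-1} U$ are square integrable. It is a Hilbert space for the norm $q_{\pm} (U , \overline{U})^{1/2}$, which controls $\Vert \< X \>^{-1} U \Vert_{L^{2}}$ (by Hardy's inequality if $m = 0$). Put
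\begin{equation*}
\gamma_{\pm} U = \omega^{1/2} U (0 , \cdot ) , \qquad ( E_{\pm} h ) (t , \cdot ) = e^{- \vert t \vert \omega} \omega^{-1/2} h .
\end{equation*}
The maps $\gamma_{\pm} : \CE_{\pm} \to L^{2} (\R^{d})$ and $E_{\pm} : L^{2} (\R^{d}) \to \CE_{\pm}$ are bounded and $\gamma_{\pm} E_{\pm} = 1$. The solutions of $( m^{2} - \nabla^{2} ) U = 0$ in $\CE_{\pm}$ are the functions $E_{\pm} h$, and Green's formula reads
\begin{equation} \label{green}
q_{\pm} ( E_{\pm} h , W ) = \int_{\R^{d}} h \, \gamma_{\pm} W .
\end{equation}
Note also that $\< h , \phi_{F} \> = \int \overline{E_{+} h} \, F$, so the vectors $\phi_{F}$ are dense in $L^{2} (\R^{d})$.

For $z \in \C \setminus \{ 0 , 1 \}$, let $\CE (z)$ be the space of the $U = ( U_{+} , U_{-} ) \in \CE_{+} \oplus \CE_{-}$ whose traces satisfy
\begin{equation*}
U_{-} = z U_{+} \ \text{ on } B , \qquad U_{-} = U_{+} \ \text{ on } \R^{d} \setminus B .
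\end{equation*}
Given $F \in C_{0}^{\infty} (\R^{1+d}_{+})$, we consider the problem
\begin{equation} \label{pb}
U \in \CE (z) , \qquad q (U , W) = \int F W \quad \text{for all } W \in \CE (1/z) .
\end{equation}

\begin{lemma}\sl \label{l1}
The relation $U_{-} = E_{-} ( \xi + \frac{z}{2} \phi_{F} )$ is a bijection between the solutions $U$ of \eqref{pb} and the solutions $\xi \in D ( e^{2 \pi K} )$ of
\begin{equation} \label{xi}
( e^{2 \pi K} - z ) \xi = \frac{z (z-1)}{2} \phi_{F} .
\end{equation}
In particular, \eqref{pb} has a unique solution for $z \notin [ 0 , + \infty [$, and then
\begin{equation} \label{res}
\int U (t,x) \overline{F' (- t , x)} \, d X = \frac{z}{2} \< \phi_{F'} , \phi_{F} \> + \frac{z (z-1)}{2} \big\< \phi_{F'} , ( e^{2 \pi K} - z )^{-1} \phi_{F} \big\> .
\end{equation}
\end{lemma}

\begin{proof}
Write $\phi = \phi_{F}$. The free solution
\begin{equation*}
U_{0} (t , \cdot ) = \frac{1}{2 \omega} \int e^{- \vert t - t' \vert \omega} F (t' , \cdot ) \, d t'
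\end{equation*}
of $( m^{2} - \nabla^{2} ) U_{0} = F$ has finite energy and equals $E_{-} \phi / 2$ for $t \leq 0$. A solution of \eqref{pb} is thus of the form $U_{+} = U_{0} + E_{+} \psi$, $U_{-} = E_{-} \chi$ with $\psi , \chi \in L^{2}$. By \eqref{supp}, such a pair is in $\CE (z)$ if and only if
\begin{equation} \label{c1}
\chi - \psi - \phi / 2 \in \fb , \qquad \chi - z ( \psi + \phi / 2 ) \in \fa^{\perp} .
\end{equation}

Let $W \in \CE_{+} \oplus \CE_{-}$ and $k_{\pm} = \gamma_{\pm} W_{\pm}$. We test the equation of $U_{0}$ against $( W_{+} , E_{-} k_{+} )$, which has no jump. With \eqref{green}, this gives
\begin{equation*}
q (U , W) - \int F W = \int_{\R^{d}} ( \psi - \phi / 2 ) k_{+} + \chi k_{-} .
\end{equation*}
By \eqref{supp} again, $W \in \CE (1/z)$ if and only if $(z-1) k_{+} = z ( h' - h )$ and $(z-1) k_{-} = z h' - h$ for some $h \in \fb$ and $h' \in \fa^{\perp}$. All such $h , h'$ occur, since $\gamma_{\pm}$ is onto. As $\fa$ and $\fb$ are stable under complex conjugation, the equation in \eqref{pb} is equivalent to
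\begin{equation} \label{c2}
\chi + \psi - \phi / 2 \in \fa , \qquad \chi + z ( \psi - \phi / 2 ) \in \fb^{\perp} .
\end{equation}
By \eqref{graph}, the conditions \eqref{c1} and \eqref{c2} say that $T \psi = \chi - \phi / 2$ and $T^{*} ( \chi - z \phi / 2 ) = z \psi$. With $\xi = \chi - z \phi / 2$, this is \eqref{xi} together with $\psi = T^{*} \xi / z$. Finally, the left hand side of \eqref{res} equals $\< \phi_{F'} , \chi \>$.
\end{proof}

\subsection{The model operator}

Let $Y = \partial B$, identified with $\{ 0 \} \times \partial B \subset \R^{1+d}$, and let $g_{Y}$ be its induced metric. We extend the outer unit normal $n$ to a compactly supported $C^{\alpha}$ function on $\R^{d}$. Its mollification $n_{\varepsilon}$ at scale $\varepsilon$ satisfies $\vert n_{\varepsilon} - n \vert \lesssim \varepsilon^{\alpha}$ and $\vert \nabla_{x} n_{\varepsilon} \vert + \vert \partial_{\varepsilon} n_{\varepsilon} \vert \lesssim \varepsilon^{\alpha - 1}$. For $r_{0} \in ] 0 , 1 [$ small enough, the map
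\begin{equation*}
Y \times [ - r_{0} , r_{0} ] \ni (y , \rho ) \longmapsto y + \rho \, n_{\vert \rho \vert} (y)
\end{equation*}
is then a $C^{1}$ diffeomorphism onto a neighborhood of $Y$ in $\R^{d}$. In these coordinates $B$ is given by $\rho < 0$, and the Euclidean metric is $d \rho^{2} + g_{Y} + \CO ( \vert \rho \vert^{\alpha} )$. We set
\begin{equation*}
\rho + i t = r e^{i \theta} , \qquad - \pi < \theta < \pi , \qquad \tau = \ln r ,
\end{equation*}
in the tube $\CN = \{ r < r_{0} \}$. We extend $r$ by the constant $r_{0}$ outside $\CN$. We also extend $\rho$ by $- r_{0}$ on the rest of $B$ and by $r_{0}$ on the rest of its complement.

We remove the jump by a gauge transformation. Let $\Theta$ be the product of $\arg ( \rho + i t )$ with a real function in $C_{0}^{\infty} (\R^{1+d})$ equal to $1$ near $\overline{\CN} \cup ( \{ 0 \} \times \overline{B} )$. Then $\Theta$ is locally Lipschitz outside $\{ 0 \} \times \overline{B}$ and has the boundary values $\pm \pi$ on $B$ from $\R^{1+d}_{\pm}$. Its almost everywhere defined gradient $A$ has compact support and satisfies $\vert A \vert \lesssim r^{-1}$. Let $\CV$ be the Hilbert space of the $V \in H^{1}_{\rm loc} ( \R^{1+d} \setminus Y )$ with
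\begin{equation*}
\Vert V \Vert_{\CV}^{2} = \int \vert \nabla V \vert^{2} + m^{2} \vert V \vert^{2} + r^{-2} \< X \>^{-2} \vert V \vert^{2} < \infty .
\end{equation*}
The next lemma is a Hardy inequality of the kind found by Laptev and Weidl \cite{LaWe99}.

\begin{lemma}\sl \label{l2}
Let $s \in \C \setminus i \Z$ and $z = e^{2 \pi s}$. Then $V \mapsto e^{- s \Theta} V$ is an isomorphism from $\CV$ onto $\CE (z)$.
\end{lemma}

\begin{proof}
The properties of $\Theta$ show that this map is bounded. Conversely, let $U \in \CE (z)$. The two traces of $e^{s \Theta} U$ on $t = 0$ agree, so this function is in $H^{1}_{\rm loc} ( \R^{1+d} \setminus Y )$. For almost every $(r , y)$, the function $\theta \mapsto U$ is then in $H^{1} ( ] - \pi , \pi [ )$ with $U ( - \pi ) = z U ( \pi )$. Hence $\vert z - 1 \vert \vert U ( \pi ) \vert \leq \int \vert \partial_{\theta} U \vert \, d \theta$, and $\int \vert U \vert^{2} d \theta \lesssim \int \vert \partial_{\theta} U \vert^{2} d \theta$. Integrating in $(r , y)$, we find $\int_{\CN} r^{-2} \vert U \vert^{2} \lesssim q ( U , \overline{U} )$. This bounds $\Vert e^{s \Theta} U \Vert_{\CV}$.
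\end{proof}

All dual spaces are taken with respect to a bilinear pairing $( \cdot , \cdot )$. We define $P(s) : \CV \to \CV'$ by
\begin{equation} \label{P}
( P(s) V , W ) = q \big( e^{- s \Theta} V , e^{s \Theta} W \big) = \int ( \nabla V - s A V ) \cdot ( \nabla W + s A W ) + m^{2} V W .
\end{equation}
By Lemma \ref{l2}, for $z = e^{2 \pi s} \neq 1$,
\begin{equation} \label{equiv}
U \text{ solves \eqref{pb}} \quad \Longleftrightarrow \quad V = e^{s \Theta} U \in \CV \ \text{ and } \ P(s) V = e^{s \Theta} F .
\end{equation}

For $a \in \R$, we write $r^{a} \CV'$ for the dual of $r^{- a} \CV$. Functions with compact support in $\R^{1+d} \setminus Y$ are dense in every $r^{a} \CV$. So these spaces and their duals consist of distributions on $\R^{1+d} \setminus Y$, and they decrease as $a$ increases. The operator $r^{- a} P(s) r^{a}$ is given by the last integral in \eqref{P} with $s A$ replaced by $s A - a \nabla \ln r$. It is a polynomial in $(s , a)$ with coefficients bounded from $\CV$ to $\CV'$. Thus $P(s)$ maps $r^{a} \CV$ to $r^{a} \CV'$.

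Let $\Lambda^{2} \geq 1$ be the operator on $L^{2} (Y)$ associated with the form $\int_{Y} \vert \nabla_{y} v \vert^{2} + \vert v \vert^{2}$. It has an orthonormal basis of real eigenfunctions $e_{j}$, with $\Lambda e_{j} = \eta_{j} e_{j}$. If $d = 1$, the set $Y$ is finite and $\Lambda = 1$. Let $\CV_{0}$ be the space of functions on $\R_{\tau} \times {\mathbb S}^{1}_{\theta} \times Y$ with
\begin{equation*}
\Vert V \Vert_{\CV_{0}}^{2} = \int \big( \vert V \vert^{2} + \vert \partial_{\tau} V \vert^{2} + \vert \partial_{\theta} V \vert^{2} + e^{2 \tau} \vert \Lambda V \vert^{2} \big) \, d \tau \, d \theta \, d y < \infty .
\end{equation*}
The coefficient of $e^{i k \theta} e_{j} (y)$ in $V$, which is a function of $\tau$, will be called its $(k , j)$ mode. The model operator is
\begin{equation*}
P_{0} (s) = - \partial_{\tau}^{2} - ( \partial_{\theta} - s )^{2} + e^{2 \tau} \Lambda^{2} : \CV_{0} \longrightarrow \CV_{0}' ,
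\end{equation*}
understood as a form with respect to $d \tau \, d \theta \, d y$. Put $w = \min ( 1 , e^{\tau} )$. On functions supported in $\{ r \leq r_{0} / 2 \}$, the norms of $r^{a} \CV$, $e^{a \tau} \CV_{0}$ and $w^{a} \CV_{0}$ are equivalent. The same holds for the duals.

Fix $\kappa \in C_{0}^{\infty} ( [ 0 , 2 [ ; [ 0 , 1 ] )$ equal to $1$ on $[ 0 , 1 ]$, and let $\kappa_{\delta} = \kappa ( r / \delta )$ for $0 < \delta \leq r_{0} / 4$. These multipliers are bounded on the above spaces uniformly in $\delta$. In $\CN$ we have $A = \nabla \theta$, and the metric is $e^{2 \tau} ( d \tau^{2} + d \theta^{2} ) + g_{Y}$ up to a relative error $\CO ( r^{\alpha} )$. The integrands of the forms $P(s)$ and $P_{0} (s)$ therefore differ by
\begin{equation*}
\CO ( r^{\alpha} ) \, \big\vert ( V , \partial_{\tau} V , \partial_{\theta} V , r \nabla_{y} V ) \big\vert \, \big\vert ( W , \partial_{\tau} W , \partial_{\theta} W , r \nabla_{y} W ) \big\vert \, d \tau \, d \theta \, d y .
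\end{equation*}
Consequently, for $b \leq a + \alpha$ and locally uniformly in $s$,
\begin{equation} \label{err}
\big\Vert \kappa_{\delta} ( P_{0} (s) - P(s) ) V \big\Vert_{w^{b} \CV_{0}'} \lesssim \delta^{a + \alpha - b} \Vert V \Vert_{r^{a} \CV} .
\end{equation}
We shall combine this estimate with the identity
\begin{equation} \label{loc}
P_{0} (s) \kappa_{\delta} V = \kappa_{\delta} P(s) V + \kappa_{\delta} ( P_{0} (s) - P(s) ) V + C_{\delta} V ,
\end{equation}
where $( C_{\delta} V , W ) = \int ( \partial_{\tau} \kappa_{\delta} ) ( V \partial_{\tau} W - W \partial_{\tau} V )$. This last form lives on $\delta \leq r \leq 2 \delta$, and each of its terms has an undifferentiated factor. So $C_{\delta}$ is compact from $r^{a} \CV$ to $w^{b} \CV_{0}'$ for all $a , b$. Section \ref{s4} contains the proof of the following properties of the model.

\begin{proposition}\sl \label{p1}
$i)$ For $0 < \im s < 3/4$, the operator $P_{0} (s) : \CV_{0} \to \CV_{0}'$ is invertible. If $0 < \mu < 1/2$, the family $P_{0} (s)^{-1} : w^{\mu} \CV_{0}' \to w^{- \mu} \CV_{0}$ extends holomorphically to $- \mu < \im s < 3/4$.

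$ii)$ Let $s \in \R \setminus \{ 0 \}$ and $g \in w^{\mu} \CV_{0}'$. The sum of the components of $P_{0} (s)^{-1} g$ with $k \neq 0$ belongs to $\CV_{0}$. Its $(0 , j)$ mode equals $c_{j} e^{- i s \tau}$ modulo $H^{1} ( ] - \infty , 0 [ )$, for some $c_{j} \in \C$.

$iii)$ Let $s \in \R \setminus \{ 0 \}$ and $0 < a \leq 1/2$. If $V \in \CV_{0}$ and $P_{0} (s) V \in e^{a \tau} \CV_{0}'$, then $V \in e^{a \tau} \CV_{0}$.
\end{proposition}

\subsection{Absence of eigenvalues}

\begin{proposition}\sl \label{p2}
The operator $K$ has no eigenvalues.
\end{proposition}

We first transfer the last part of Proposition \ref{p1} to $P(s)$.

\begin{lemma}\sl \label{l3}
Let $s \in \R \setminus \{ 0 \}$ and $0 < a \leq 1/2$. If $V \in \CV$ and $P(s) V \in r^{a} \CV'$, then $V \in r^{a} \CV$.
\end{lemma}

\begin{proof}
Suppose that $V \in r^{b} \CV$ for some $0 \leq b < a$, and let $b' = \min ( a , b + \alpha )$. By \eqref{err} and \eqref{loc}, we have $P_{0} (s) \kappa_{\delta} V \in e^{b' \tau} \CV_{0}'$. Proposition \ref{p1} $iii)$ then gives $V \in r^{b'} \CV$. Starting from $b = 0$, we reach $a$ after finitely many steps.
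\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Let $K \chi = s \chi$ with $s \in \R$, and put $z = e^{2 \pi s} > 0$.

$\star$ $1^{\text{st}}$ case: $s \neq 0$. Lemma \ref{l1} provides a solution $U$ of \eqref{pb} with $F = 0$ and $U_{-} = E_{-} \chi$. By \eqref{equiv} and Lemma \ref{l3}, we have $e^{s \Theta} U \in r^{1/2} \CV$. Thus $\int_{\CN} r^{-1} ( \vert \nabla U \vert^{2} + \vert U \vert^{2} )$ is finite, and
\begin{equation} \label{small}
\lim_{\varepsilon \to 0} \frac{1}{\varepsilon} \int_{r < 2 \varepsilon} \vert \nabla U \vert^{2} + m^{2} \vert U \vert^{2} = 0 .
\end{equation}

Let $\beta = z$ on $B$ and $\beta = 1$ on $\R^{d} \setminus \overline{B}$. For $W_{0} \in C_{0}^{\infty}$ supported near a point $(0 , x_{0})$ with $x_{0} \notin Y$, we may take $W = ( \beta (x_{0}) W_{0} , W_{0} )$ in \eqref{pb}. This shows that $\beta (x_{0}) U_{+}$ and $U_{-}$ glue to a solution of $( m^{2} - \nabla^{2} ) U = 0$ near that point, which is real analytic. For $t > 0$, put $u (t , x) = U_{+} (t , x)$ and $v (t , x) = U_{-} (- t , x)$. These functions are smooth up to $t = 0$ away from $Y$, and there
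\begin{equation} \label{bc}
v = \beta u , \qquad \nabla_{x} v = \beta \nabla_{x} u , \qquad \partial_{t} v = - \beta \partial_{t} u .
\end{equation}
Since $u$ and $v$ solve the same equation, the density ${\mathfrak e} = \nabla_{x} u \cdot \nabla_{x} \overline{v} + m^{2} u \overline{v} - \partial_{t} u \, \partial_{t} \overline{v}$ satisfies
\begin{equation} \label{rel}
\partial_{t} {\mathfrak e} = \dive_{x} \big( \partial_{t} \overline{v} \, \nabla_{x} u + \partial_{t} u \, \nabla_{x} \overline{v} \big) .
\end{equation}
By \eqref{bc}, ${\mathfrak e} = \beta^{-1} ( \vert \nabla v \vert^{2} + m^{2} \vert v \vert^{2} )$ on $\{ t = 0 \} \setminus Y$. We integrate \eqref{rel} over $\R^{1+d}_{+}$ against $\zeta_{\varepsilon} = ( 1 - \kappa_{\varepsilon} ) \kappa ( \varepsilon \vert X \vert )$ and obtain
\begin{equation*}
\int_{t = 0} \zeta_{\varepsilon} \beta^{-1} \big( \vert \nabla v \vert^{2} + m^{2} \vert v \vert^{2} \big) \, d x \lesssim \frac{1}{\varepsilon} \int_{r < 2 \varepsilon} \big( \vert \nabla U \vert^{2} + m^{2} \vert U \vert^{2} \big) + \varepsilon \, q ( U , \overline{U} ) .
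\end{equation*}
The right hand side tends to $0$ by \eqref{small}. Since $\beta > 0$, both $\nabla v$ and $m v$ vanish on $\{ t = 0 \} \setminus Y$, and so does $\partial_{t}^{2} v = ( m^{2} - \nabla_{x}^{2} ) v$. The analytic solution $\partial_{t} v$ thus has zero Cauchy data on an open set, and it vanishes identically. As $\partial_{t} v = - \omega^{1/2} e^{- t \omega} \chi$, we get $\chi = 0$.

$\star$ $2^{\text{nd}}$ case: $s = 0$. This is the factor property of \cite{Ar64}, whose proof here is short. Let $\psi = T^{*} \chi$, so that $T \psi = \chi$. By \eqref{graph}, $\chi - \psi \in \fb \cap \fa^{\perp}$ and $\chi + \psi \in ( \fa^{\perp} + \fb )^{\perp}$. The first space is trivial by \eqref{supp}. Since $Y$ has codimension $2$ in $\R^{1+d}$, logarithmic cut-offs approximate every element of $C_{0}^{\infty} (\R^{1+d})$ in energy by compactly supported Lipschitz functions vanishing near $Y$. By \eqref{supp}, $\gamma_{+}$ sends the latter into $\fa^{\perp} + \fb$. This sum is therefore dense, and $\chi = 0$.
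\end{proof}

\section{The continuous spectrum} \label{s3}

\subsection{Continuation of the resolvent}

Let $s_{0} = i/2$. For $V \in \CV$ and $U = e^{- s_{0} \Theta} V$, we have $( P (s_{0}) V , \overline{V} ) = q ( U , \overline{U} )$. By Lemma \ref{l2}, $P (s_{0})$ is coercive, hence invertible. Since $r^{- a} P (s_{0}) r^{a}$ is continuous in $a$, we can fix $0 < \mu < \alpha / 2$ such that $P (s_{0})$ is also invertible from $r^{- \mu} \CV$ to $r^{- \mu} \CV'$. For an arbitrary $L > 0$, we set
\begin{equation*}
\CU = \{ s \in \C ; \ \vert \re s \vert < L , \ - \mu / 2 < \im s < 2/3 \} .
\end{equation*}

\begin{proposition}\sl \label{p3}
There is a meromorphic family $\CR_{+} (s) : r^{\mu} \CV' \to r^{- \mu} \CV$ on $\CU$, holomorphic outside a discrete set $\CD$, with the following property. If $s \in \CU \setminus \CD$, $\im s > 0$, $V \in \CV$ and $P(s) V \in r^{\mu} \CV'$, then $\CR_{+} (s) P(s) V = V$.
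\end{proposition}

\begin{proof}
Let $\widetilde{\kappa} = \kappa_{r_{0} / 4}$ and $\delta \leq r_{0} / 8$. Take $s \in \CU$ with $\im s > 0$, and $V \in \CV$ with $f = P(s) V \in r^{\mu} \CV'$. From \eqref{loc} and Proposition \ref{p1} $i)$,
\begin{equation} \label{near}
\kappa_{\delta} V = \widetilde{\kappa} P_{0} (s)^{-1} \big( \kappa_{\delta} f + \kappa_{\delta} ( P_{0} (s) - P(s) ) V + C_{\delta} V \big) .
\end{equation}
Away from $Y$ we write
\begin{equation} \label{far}
( 1 - \kappa_{\delta} ) V = P (s_{0})^{-1} \big( ( 1 - \kappa_{\delta} ) f + C(s) V \big) ,
\end{equation}
with $C(s) = P (s_{0}) ( 1 - \kappa_{\delta} ) - ( 1 - \kappa_{\delta} ) P(s)$. The form of $C(s)$ contains no term in $\nabla V \cdot \nabla W$, and its coefficients are bounded with compact support in $\R^{1+d} \setminus Y$. Hence $C(s)$ is compact from $r^{- \mu} \CV$ to $\CV'$.

The sum of \eqref{near} and \eqref{far} reads $V = Q(s) f + R(s) V$, where
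\begin{align*}
Q(s) &= \widetilde{\kappa} P_{0} (s)^{-1} \kappa_{\delta} + P (s_{0})^{-1} ( 1 - \kappa_{\delta} ) , \\
R(s) &= \widetilde{\kappa} P_{0} (s)^{-1} \kappa_{\delta} ( P_{0} (s) - P(s) ) + \widetilde{\kappa} P_{0} (s)^{-1} C_{\delta} + P (s_{0})^{-1} C(s) .
\end{align*}
By Proposition \ref{p1} $i)$ and \eqref{err}, $Q(s) : r^{\mu} \CV' \to r^{- \mu} \CV$ and $R(s) : r^{- \mu} \CV \to r^{- \mu} \CV$ are holomorphic on $\CU$. The first term of $R(s)$ has norm $\CO ( \delta^{\alpha - 2 \mu} )$ uniformly on $\CU$, and the other two are compact. We fix $\delta$ so that this norm is at most $1/2$. Then $1 - R(s)$ is Fredholm of index $0$ for all $s \in \CU$.

Choose a finite rank operator $Z$ on $r^{- \mu} \CV$ such that $1 - R (s_{0}) + Z$ is invertible. For $V$ and $f$ as above,
\begin{equation*}
\big( 1 - R(s) + Z P (s_{0})^{-1} P(s) \big) V = \big( Q(s) + Z P (s_{0})^{-1} \big) f .
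\end{equation*}
On the left we have a holomorphic family of Fredholm operators on the connected set $\CU$, which is invertible at $s_{0}$. By the analytic Fredholm theorem \cite[Theorem C.8]{DyZw19}, it is invertible outside a discrete set $\CD$ and its inverse is meromorphic. We define $\CR_{+} (s)$ as this inverse composed with $Q(s) + Z P (s_{0})^{-1}$.
\end{proof}

\subsection{The jump on the real axis}

In this section, $s \in ] - L , L [ \setminus ( \CD \cup \{ 0 \} )$ is fixed and we often omit it from the notation. The operator $P = P(s)$ commutes with complex conjugation. We put
\begin{equation*}
\CR_{-} f = \overline{\CR_{+} \overline{f}} , \qquad N = \CR_{+} - \CR_{-} , \qquad \CF = e^{s \Theta} C_{0}^{\infty} ( \R^{1+d}_{+} ) , \qquad V_{j} = \kappa_{\delta} \, r^{- i s} e_{j} (y) .
\end{equation*}
We will use the following unique continuation property:
\begin{equation} \label{uc}
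V \in r^{- \mu} \CV , \quad P ( \pm s ) V = 0 , \quad V = 0 \text{ in one of the half spaces} \quad \Longrightarrow \quad V = 0 .
\end{equation}
Indeed, $U = e^{\mp s \Theta} V$ solves $( m^{2} - \nabla^{2} ) U = 0$ in the connected set $\R^{1+d} \setminus ( \{ 0 \} \times \overline{B} )$, so it is analytic there.

\begin{proposition}\sl \label{p4}
We have $\dim N ( \CF ) = \dim L^{2} (Y)$, where all infinite dimensions are identified.
\end{proposition}

\begin{lemma}\sl \label{l4}
$i)$ We have $\CR_{\pm} P V = V$ for $V \in r^{\mu} \CV$. Moreover, $P V_{j} \in r^{\mu} \CV'$ and $\CR_{+} P V_{j} = V_{j}$.

$ii)$ The space $\CF + P ( r^{\mu} \CV )$ is dense in $r^{\mu} \CV'$.

$iii)$ Let $f \in r^{\mu} \CV'$. Then $P \CR_{\pm} f = f$. The sum of the components of $\kappa_{\delta} \CR_{\pm} f$ with $k \neq 0$ belongs to $\CV_{0}$. Its $(0 , j)$ mode equals $c_{j}^{\pm} (f) e^{\mp i s \tau}$ modulo $H^{1} ( ] - \infty , 0 [ )$, where the $c_{j}^{\pm}$ are linear forms.
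\end{lemma}

\begin{proof}
By conjugation, it is enough to consider $\CR_{+}$.

$i)$ The function $V_{j} \in r^{- \mu} \CV$ is holomorphic in $s \in \CU$ and belongs to $\CV$ for $\im s > 0$. Near $r = 0$, we have $P_{0} V_{j} = \eta_{j}^{2} r^{2} V_{j}$. By \eqref{err} and $2 \mu < \alpha$, it follows that $P V_{j}$ is holomorphic with values in $r^{\mu} \CV'$. Both identities hold for $\im s > 0$ by Proposition \ref{p3}, and then on $\CU \setminus \CD$ by analytic continuation.

$ii)$ Let $W \in r^{- \mu} \CV$ annihilate this space. Then $W = 0$ in $\R^{1+d}_{+}$. Also $P ( - s ) W = 0$, because $( P(s) V , W ) = ( P ( - s ) W , V )$. Thus $W = 0$ by \eqref{uc}.

$iii)$ We claim that $V = \CR_{+} f$ satisfies $P V = f$ and \eqref{near}. Let first $f = e^{s \Theta} F$, or $f = P(s) \widetilde{V}$ with $\widetilde{V} \in r^{\mu} \CV$, where $F$ and $\widetilde{V}$ do not depend on $s$. For $\im s > 0$, the equation $P(s) V = f$ has a solution in $\CV$; in the first case this follows from Lemma \ref{l1} and \eqref{equiv}. The claim then holds by Proposition \ref{p3} and its proof, and it extends to $\CU \setminus \CD$ by analytic continuation. For our fixed $s$, both identities are linear and continuous in $f$, so they hold for all $f$ by $ii)$. It remains to apply Proposition \ref{p1} $ii)$ to \eqref{near}.
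\end{proof}

\begin{proof}[Proof of Proposition \ref{p4}]
By Lemma \ref{l4} $i)$, $N$ vanishes on $P ( r^{\mu} \CV )$. By Lemma \ref{l4} $ii)$, $N ( \CF )$ is then dense in the range of $N$. So we have to compute $\rank N$.

Let $V = \sum c_{j} V_{j}$ be a finite sum, let $f = P V$, and suppose that $N f = 0$. Then $V = \CR_{+} f = \CR_{-} f$. Comparing the $(0 , j)$ modes, we see that $c_{j} e^{- i s \tau} - c_{j}^{-} (f) e^{i s \tau}$ is square integrable near $- \infty$. Since $s \neq 0$, this forces $c_{j} = 0$. Hence $\rank N \geq \dim L^{2} (Y)$, which settles the case $d \geq 2$.

Let now $d = 1$, so that there are finitely many $j$. If all the $c_{j}^{+} (f)$ vanish, Lemma \ref{l4} $iii)$ shows that $V = \CR_{+} f$ is in $\CV$ and solves $P V = f$. By Lemma \ref{l3}, $V \in r^{\mu} \CV$, and therefore $N f = N P V = 0$. Thus the kernel of $N$ has codimension at most $\dim L^{2} (Y)$.
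\end{proof}

\subsection{Proof of Theorems \ref{th1}, \ref{th2} and \ref{th3}}

Theorem \ref{th3} comes first. Let $z = e^{2 \pi s}$ and $M (z) = \< \phi_{F'} , ( e^{2 \pi K} - z )^{-1} \phi_{F} \>$. For $s \in \CU \setminus \CD$ with $\im s > 0$, the relations \eqref{res}, \eqref{equiv} and Proposition \ref{p3} give
\begin{equation} \label{M}
\frac{z}{2} \< \phi_{F'} , \phi_{F} \> + \frac{z (z-1)}{2} M (z) = \int e^{- s \Theta} \big( \CR_{+} (s) e^{s \Theta} F \big) (t , x) \, \overline{F' (- t , x)} \, d X .
\end{equation}
As $L$ is arbitrary, $M$ extends meromorphically from $\im z > 0$ across $] 0 , + \infty [$. For every $z_{0} > 0$, the spectral theorem and Proposition \ref{p2} yield
\begin{equation*}
\lim_{\varepsilon \searrow 0} \, - i \varepsilon M ( z_{0} + i \varepsilon ) = \big\< \phi_{F'} , \one_{\{ z_{0} \}} ( e^{2 \pi K} ) \phi_{F} \big\> = 0 .
\end{equation*}
So the extension has no pole on $] 0 , + \infty [$, and $i)$ is proved. By Stone's formula and polarization, the measure $\< \phi_{F'} , \one_{d s} (K) \phi_{F} \>$ has a real analytic density $D_{s} (F' , F)$. The estimate in $ii)$ follows by integrations by parts.

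We turn to Theorem \ref{th2}. The vectors $\phi_{F}$ are dense, so $K$ is purely absolutely continuous by Theorem \ref{th3}. The problem \eqref{pb} is invariant under the simultaneous conjugation of $z$, $F$ and $U$. Hence the boundary value of $M$ from below is given by \eqref{M} with $\CR_{-}$ instead of $\CR_{+}$. For $s \in ] - L , L [ \setminus ( \CD \cup \{ 0 \} )$, Stone's formula becomes
\begin{equation} \label{dens}
D_{s} (F' , F) = \frac{2}{i ( e^{2 \pi s} - 1 )} \int e^{- s \Theta} \big( N e^{s \Theta} F \big) (t , x) \, \overline{F' (- t , x)} \, d X .
\end{equation}
By Lemma \ref{l4} $iii)$, we have $P N = 0$. In view of \eqref{uc}, $D_{s} ( \cdot , F) = 0$ is then equivalent to $N e^{s \Theta} F = 0$. Thus the form $D_{s}$ has rank $\dim N ( \CF )$, which is $\dim L^{2} (Y)$ by Proposition \ref{p4}.

Let $( F_{n} )$ be a dense sequence in $C_{0}^{\infty} (\R^{1+d}_{+})$. The $\phi_{F_{n}}$ are dense in $L^{2} (\R^{d})$, so the multiplicity function of $K$ is almost everywhere the rank of the matrix $( D_{s} ( F_{n} , F_{n'} ) )_{n , n'}$. By \eqref{dens}, $D_{s}$ is continuous in each argument, and this matrix has the same rank as $D_{s}$. The multiplicity is therefore $\dim L^{2} (Y)$ for almost every $s \in \R$, which proves Theorem \ref{th2}.

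Let us deduce Theorem \ref{th1}.

$i)$ By Theorem \ref{th2} and the Riemann--Lebesgue lemma, $\Delta^{i \lambda} \to 0$ weakly. The same then holds for its tensor powers, so $\Gamma ( \Delta^{i \lambda} )$ tends weakly to the projection on $\Omega$. For $O' \in \CM (B)'$, we get
\begin{equation*}
\sigma_{\lambda} (O) O' \Omega = O' \Gamma ( \Delta^{i \lambda} ) O \Omega \rightharpoonup \< \Omega , O \Omega \> O' \Omega .
\end{equation*}
The vectors $O' \Omega$ are dense and $\sigma_{\lambda} (O)$ is bounded, which gives the convergence. The centralizer is the fixed point algebra of the flow, so it is trivial.

$ii)$ The vector $O \Omega = O' \Omega$ is fixed by the Tomita operator of $\CM (B)$ and by its adjoint, hence by $\Gamma ( \Delta )$. By the proof of $i)$, it is a multiple of $\Omega$. We conclude since $\Omega$ is separating for $\CM (B)$ and for $\CM (B)'$.

$iii)$ We use the classical fact that a standard subspace is determined by $J$ and $K$. Let $( J_{1} , K_{1} )$ and $( J_{2} , K_{2} )$ be two such pairs, with $K_{1}$ and $K_{2}$ injective and unitarily equivalent. Let $W_{+}$ be a unitary map between their positive spectral subspaces which intertwines them, and extend it by $J_{2} W_{+} J_{1}$ on the negative spectral subspace. The resulting unitary operator $W$ intertwines both $K$ and $J$, hence the Tomita operators. It therefore maps the first standard subspace onto the second, and $\Gamma (W)$ maps the first algebra onto the second and fixes $\Omega$.

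With Theorem \ref{th2}, this gives the statement for $d = 1$. For the half space $\{ x_{1} > 0 \}$, the modular Hamiltonian is up to a sign the generator of the boosts along $x_{1}$, by \cite{BiWi75}. In terms of the rapidity $\vartheta$ and the transverse momentum, it is $\pm i \partial_{\vartheta}$ on $L^{2} ( \R \times \R^{d-1} )$. For $d \geq 2$, this operator has Lebesgue spectrum of infinite multiplicity, as $K$ does. The proof of Theorem \ref{th1} is complete.

\section{Weighted estimates for the model} \label{s4}

Here we prove Proposition \ref{p1}. For $k \in \Z$, let $\CW_{k}$ be the space of functions on $\R$ with
\begin{equation*}
\Vert v \Vert_{\CW_{k}}^{2} = \int \vert v' \vert^{2} + ( 1 + k^{2} + e^{2 \tau} ) \vert v \vert^{2} \, d \tau < \infty .
\end{equation*}
If we write
\begin{equation} \label{modes}
V = \sum_{k , j} v_{k , j} ( \tau + \ln \eta_{j} ) \, e^{i k \theta} e_{j} (y) ,
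\end{equation}
then $\Vert V \Vert_{\CV_{0}}^{2} = 2 \pi \sum \Vert v_{k , j} \Vert_{\CW_{k}}^{2}$, and $\CV_{0}'$ splits in the same way. The operator $P_{0} (s)$ acts on $v_{k , j}$ as
\begin{equation*}
\ell_{\nu} = - \partial_{\tau}^{2} + \nu^{2} + e^{2 \tau} , \qquad \nu^{2} = ( k + i s )^{2} ,
\end{equation*}
which does not depend on $j$. Our first estimate is of Agmon type \cite{Ag82}, with a complex energy.

\begin{lemma}\sl \label{l5}
Let $c , L > 0$, $0 \leq a \leq 1$, $\re \nu \geq a + c \< k \>$ and $\vert \im \nu \vert \leq L$. Let $p$ be a measurable function with $e^{2 \tau} / 2 \leq p \leq e^{2 \tau}$. Then $\ell = - \partial_{\tau}^{2} + \nu^{2} + p : \CW_{k} \to \CW_{k}'$ is invertible. For $v \in \CW_{k}$ and every real Lipschitz function $\varphi$ with $\vert \varphi' \vert \leq a$,
\begin{equation*}
\Vert e^{\varphi} v \Vert_{\CW_{k}} \lesssim \Vert e^{\varphi} \ell v \Vert_{\CW_{k}'} ,
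\end{equation*}
whenever the right hand side is finite. The constant depends only on $c$ and $L$.
\end{lemma}

\begin{proof}
Let $u \in \CW_{k}$ with $\Vert u \Vert_{L^{2}} = 1$. The form of $e^{\varphi} \ell e^{- \varphi}$ at $( u , \overline{u} )$ is $\nu^{2} + \Xi$, where
\begin{equation*}
\Xi = \int \vert u' \vert^{2} - \vert \varphi' u \vert^{2} + p \vert u \vert^{2} + 2 i \im ( \varphi' u' \overline{u} ) \, d \tau .
\end{equation*}
Put $b = \Vert \varphi' u \Vert_{L^{2}} \leq a$ and $e = \Vert u' \Vert_{L^{2}}$. Then $\re \Xi \geq e^{2} - b^{2}$ and $\vert \im \Xi \vert \leq 2 b e$. The quantity $\vert \Xi \vert - \re \Xi$ decreases with $\re \Xi$ and increases with $\vert \im \Xi \vert$, so it is at most $2 b^{2}$. If $\Xi = - \zeta^{2}$, this means that $\vert \re \zeta \vert \leq b$. Hence
\begin{equation*}
\vert \nu^{2} + \Xi \vert = \vert \nu - \zeta \vert \vert \nu + \zeta \vert \geq ( \re \nu - a )^{2} \geq c^{2} \< k \>^{2} .
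\end{equation*}
On the other hand, $\re ( \nu^{2} + \Xi ) \geq \int ( \vert u' \vert^{2} + p \vert u \vert^{2} ) \, d \tau - L^{2} - 1$. Together, these bounds give
\begin{equation} \label{coer}
\Vert u \Vert_{\CW_{k}}^{2} \lesssim \big\vert ( e^{\varphi} \ell e^{- \varphi} u , \overline{u} ) \big\vert \qquad \text{for all } u \in \CW_{k} .
\end{equation}
For $\varphi = 0$, the Lax--Milgram lemma shows that $\ell$ is invertible. In general, we apply \eqref{coer} to $\varphi_{n} = \min ( \varphi , n )$ and $u = e^{\varphi_{n}} v$. The multipliers $e^{\varphi_{n} - \varphi}$ are uniformly bounded on $\CW_{k}'$, so $\Vert e^{\varphi_{n}} v \Vert_{\CW_{k}} \lesssim \Vert e^{\varphi} \ell v \Vert_{\CW_{k}'}$. We then let $n \to \infty$.
\end{proof}

The mode $k = 0$ is not covered by this lemma when $s$ is real. It is treated in the next two statements.

\begin{lemma}\sl \label{l6}
Let $0 < \mu < 1/2$. The family $\ell_{\nu}^{-1} : w^{\mu} \CW_{0}' \to w^{- \mu} \CW_{0}$ extends holomorphically from $\re \nu > 0$ to $\re \nu > - \mu$. For $\nu \in i \R \setminus \{ 0 \}$ and $g \in w^{\mu} \CW_{0}'$, there is $c \in \C$ such that $\ell_{\nu}^{-1} g - c \, e^{\nu \tau} \in H^{1} ( ] - \infty , 0 [ )$.
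\end{lemma}

\begin{proof}
For $\re \nu > 0$, the operator $\ell_{\nu}$ is invertible by Lemma \ref{l5}. Its inverse has the kernel
\begin{equation*}
G_{\nu} ( \tau , \tau' ) = \BI_{\nu} \big( e^{\min ( \tau , \tau' )} \big) \, \BK_{\nu} \big( e^{\max ( \tau , \tau' )} \big) .
\end{equation*}
The modified Bessel functions $\BI_{\nu}$ and $\BK_{\nu}$ are entire in $\nu$. Locally uniformly in $\nu$, they satisfy (see \cite[Chapter 10]{NIST})
\begin{align*}
\vert \BI_{\nu} ( e^{\tau} ) \vert &\lesssim e^{\tau \re \nu} , & \vert \BK_{\nu} ( e^{\tau} ) \vert &\lesssim \< \tau \> e^{- \tau \vert \re \nu \vert} && \text{for } \tau \leq 0 , \\
\vert \BI_{\nu} ( e^{\tau} ) \vert &\lesssim \exp ( e^{\tau} - \tau / 2 ) , & \vert \BK_{\nu} ( e^{\tau} ) \vert &\lesssim \exp ( - e^{\tau} - \tau / 2 ) && \text{for } \tau \geq 0 .
\end{align*}
Let $0 < \mu' < \mu$ and $\re \nu \geq - \mu'$. These bounds give $\vert G_{\nu} ( \tau , \tau' ) \vert \lesssim \varpi ( \tau ) \varpi ( \tau' )$, with $\varpi = \< \tau \> e^{- \mu' \tau}$ for $\tau \leq 0$ and $\varpi = e^{- \tau / 2}$ for $\tau \geq 0$. Since $w^{\mu} \varpi \in L^{2}$, the operators $w^{\mu} G_{\nu} w^{\mu}$ are Hilbert--Schmidt and holomorphic for $\re \nu > - \mu$. For $\re \nu > 0$, the resolvent identity reads
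\begin{equation*}
\ell_{\nu}^{-1} = \ell_{1}^{-1} + ( 1 - \nu^{2} ) G_{\nu} \ell_{1}^{-1} = \ell_{1}^{-1} + ( 1 - \nu^{2} ) \ell_{1}^{-2} + ( 1 - \nu^{2} )^{2} \ell_{1}^{-1} G_{\nu} \ell_{1}^{-1} .
\end{equation*}
By Lemma \ref{l5}, $\ell_{1}^{-1}$ is bounded from $w^{\pm \mu} \CW_{0}'$ to $w^{\pm \mu} \CW_{0}$. So the last expression defines the extension, and the first equality persists for $\re \nu > - \mu$.

Let now $\nu \in i \R \setminus \{ 0 \}$ and $g_{1} = \ell_{1}^{-1} g \in w^{\mu} \CW_{0}$. We have
\begin{equation*}
G_{\nu} g_{1} ( \tau ) = \BI_{\nu} ( e^{\tau} ) \int_{\R} \BK_{\nu} ( e^{\tau'} ) g_{1} ( \tau' ) \, d \tau' + \int_{- \infty}^{\tau} \big( \BK_{\nu} ( e^{\tau} ) \BI_{\nu} ( e^{\tau'} ) - \BI_{\nu} ( e^{\tau} ) \BK_{\nu} ( e^{\tau'} ) \big) g_{1} ( \tau' ) \, d \tau' .
\end{equation*}
For $\tau \leq 0$, both Bessel functions and their $\tau$-derivatives are bounded. The last term and its derivative are thus $\CO ( e^{\mu \tau} )$. Finally, $\BI_{\nu} ( e^{\tau} )$ is a multiple of $e^{\nu \tau}$ up to a remainder which is $\CO ( e^{2 \tau} )$ together with its derivative.
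\end{proof}

\begin{lemma}\sl \label{l7}
Let $s \in \R \setminus \{ 0 \}$ and $0 < a \leq 1/2$. For $v \in \CW_{0}$, we have
\begin{equation*}
\Vert e^{- a \tau} v \Vert_{\CW_{0}} \lesssim \Vert e^{- a \tau} \ell_{i s} v \Vert_{\CW_{0}'} ,
\end{equation*}
whenever the right hand side is finite.
\end{lemma}

\begin{proof}
Define $\tau_{0}$ by $e^{2 \tau_{0}} = 2 ( 1 + s^{2} )$. Put $\iota = ( 1 + s^{2} ) \one_{\tau < \tau_{0}}$ and $\ell = \ell_{i s} + \iota$. Lemma \ref{l5} applies to $\ell$, with $\nu = 1$ and $p = e^{2 \tau} - ( 1 + s^{2} ) \one_{\tau \geq \tau_{0}}$. Let $g = \ell_{i s} v$ and $v_{1} = \ell^{-1} g$. Then
\begin{equation*}
\Vert e^{- a \tau} v_{1} \Vert_{\CW_{0}} \lesssim \Vert e^{- a \tau} g \Vert_{\CW_{0}'} \qquad \text{and} \qquad \ell_{i s} ( v - v_{1} ) = \iota v_{1} .
\end{equation*}
On $] - \infty , \tau_{0} ]$, the solutions of $\ell_{i s} u = 0$ are spanned by the $\BI_{\pm i s} ( e^{\tau} )$. They are bounded, and none of them except $0$ is square integrable. Since $v - v_{1} \in L^{2}$, this function is the solution obtained by variation of constants from $- \infty$. Hence
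\begin{equation*}
\vert ( v - v_{1} ) ( \tau ) \vert \lesssim \int_{- \infty}^{\tau} \vert v_{1} ( \tau' ) \vert \, d \tau' \qquad \text{for } \tau \leq \tau_{0} .
\end{equation*}
Young's inequality, with the kernel $e^{- a \tau} \one_{\tau > 0}$, gives $\Vert e^{- a \tau} \iota v \Vert_{L^{2}} \lesssim \Vert e^{- a \tau} v_{1} \Vert_{L^{2}}$. We conclude by applying Lemma \ref{l5} to $\ell v = g + \iota v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
For $k \neq 0$, we take $\nu = \pm ( k + i s )$ with the sign of $k$. If $\vert \im s \vert + a \leq 3/4$, then $\re \nu - a \geq \vert k \vert / 4$. So Lemma \ref{l5} holds uniformly in $k \neq 0$, and locally uniformly in $s$. In particular, the part of $P_{0} (s)$ with $k \neq 0$ has a bounded holomorphic inverse for $\vert \im s \vert < 3/4$, without any weight.

For $k = 0$, we take $\nu = - i s$, so that $\re \nu = \im s$. Lemma \ref{l5} gives the invertibility for $\im s > 0$. The translation in \eqref{modes} changes $w$ into $w_{j} = w ( \cdot - \ln \eta_{j} )$. Since $\eta_{j} \geq 1$, the functions $( w_{j} / w )^{\mu}$ and their derivatives are bounded by $1$. By Lemma \ref{l6}, the operators $w_{j}^{\mu} \ell_{\nu}^{-1} w_{j}^{\mu} : \CW_{0}' \to \CW_{0}$ are then holomorphic for $\re \nu > - \mu$, and locally bounded uniformly in $j$. This proves $i)$. Point $ii)$ follows from the previous paragraph and the last assertion of Lemma \ref{l6}.

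For $iii)$, we apply Lemma \ref{l5} with $\varphi = - a \tau$ when $k \neq 0$, and Lemma \ref{l7} when $k = 0$. A translation in $\tau$ multiplies the weight $e^{- a \tau}$ by a constant, which is the same on both sides of these estimates. They therefore hold for the $(k , j)$ modes of $V$ with a constant independent of $k$ and $j$. Summing their squares, we obtain $\Vert e^{- a \tau} V \Vert_{\CV_{0}} \lesssim \Vert e^{- a \tau} P_{0} (s) V \Vert_{\CV_{0}'}$.
\end{proof}

\end{document}
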